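\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Gin}{\mathrm{Gin}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sx}{\mathsf{x}}
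\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of non--Hermitian spectral universality at critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a large complex random matrix with independent entries. Cipolloni, Erd\H{o}s and Ji showed that the eigenvalues of $A+X$ have universal statistics near a critical edge when the deterministic matrix $A$ is normal. We give a short proof of their theorem, whose only non--classical input is the local law for the Hermitization. The proof also covers Hermitian and non--normal deformations.
\end{abstract}

\maketitle

\section{Introduction}

For a large Hermitian random matrix, the law of the eigenvalues on the scale of their spacing is decided by the symmetry class and by the local shape of the limiting density. This has been proved in the bulk \cite{ESY,TV11}, at square--root edges \cite{Sosh} and at cusps \cite{EKSc}. The non--Hermitian theory also has three regimes. Let $X$ have independent centered entries of variance $1/N$ and let $A$ be deterministic. At a boundary point of the limiting spectrum of $A+X$, under a mild regularity condition, the density either jumps or vanishes quadratically \cite{EJ}. Universality was proved in the bulk, for $A=0$, in \cite{MO}, and at edges of the first kind, called \emph{sharp}, in \cite{CES21,CCEJ}. This paper is about edges of the second kind, called \emph{critical}.

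\subsection{Main result}
Liu and Zhang \cite{LZ} computed the limiting correlation functions at a critical edge when $X$ is Gaussian and $A$ is normal with finitely many $N$--independent eigenvalues. Cipolloni, Erd\H{o}s and Ji \cite[Theorem 2.7]{CEJ} proved that the same limit holds for general $X$ and general normal $A$, provided that a shape parameter $\alpha(A)$ converges at a polynomial rate to a limit in $(-1/3,1]$.

We give a new proof of this theorem, including the formula for the limit. Our argument does not use normality, the rate of convergence, or the restriction on the limit of $\alpha(A)$. Theorem \ref{thm:main} is therefore stated without these three hypotheses, whose removal was left open in \cite{CEJ}.

\subsection{Method and novelties}
The proof in \cite{CEJ} first replaces $X$ by a Ginibre matrix. It then constructs a path from $A$ to a matrix covered by \cite{LZ}, and shows that the statistics are constant along the path by extending the expansions of \cite{CCEJ}. It also needs a bound on the smallest singular value, which rests on the supersymmetric computation of \cite{CES20}. We keep only the first step. It is the two--moment comparison of \cite{CES21,CCEJ}, and we prove it in Section \ref{sec:comp} by replacing entries in log--determinants, as in \cite{TV15}. The rest is replaced by three observations, which to our knowledge are new in this setting.

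\emph{A change of normalization.} We start from the partial Schur decomposition \cite{EKS,MO} (see \cite{Fyo} for a Kac--Rice formulation) and from the duality formula for characteristic polynomials \cite{Grela}. These are also the starting points of \cite{LZ,MO}. They express the $k$--point function as an integral over an orthonormal $k$--frame $V$ and a $k\times k$ matrix $T$, with the weight $\exp(-N\|AV-VT\|_2^2)$. The integral over $V$ is the hard part. We use the freedom in choosing a basis, in the manner of Faddeev and Popov, to make $W=AV-VT$ orthonormal instead of $V$. The integral becomes an average, over a uniformly random frame $W$, of a function of a few quadratic forms in $W$. The central limit theorem evaluates it for every $A$, so no path is needed.

\emph{Convexity.} By Jensen's formula, $\E\log|\det(A-z+\sqrt tX)|$ is convex in $\log t$ for Ginibre $X$. A small singular value forces this function to be steep at $t=1$, while a second moment bound limits its slope. This gives the singular value estimate in a few lines. Up to a logarithm it is the edge estimate obtained by supersymmetry in \cite{CES20,SS}. The use of Gaussian noise to regularize a determinant goes back at least to \cite{Sn}.

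\emph{One good point suffices.} Extremely small singular values are usually excluded by the Littlewood--Offord theory of \cite{TV08}. Since $\log|\det(A+X-z)|$ is subharmonic, it is enough to exclude them at a single random $z$. This has an elementary proof, which does not need identically distributed entries.

Apart from textbook facts, the only result that we quote without proof is the local law of \cite{CCEJ}, stated as Theorem \ref{thm:ll}. It concerns one Hermitian matrix at a fixed $z$, it does not distinguish critical from sharp edges, and it is an input in \cite{CEJ} as well.

\subsection{Notations}
We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $\br{\cdot}$ for the normalized trace, $|A|^2=A^*A$, and $1$ for any identity matrix. A \emph{frame} is a matrix $W\in\C^{N\times k}$ with $W^*W=1$. Matrices are integrated against Lebesgue measure on their free complex entries. For $\bz\in\C^k$ we put $Z=\diag(\bz)$ and $\Delta(\bz)=\prod_{i<j}(z_i-z_j)$. Constants $c,C>0$ are independent of $N$, which is always large. An event has \emph{very high probability} if its complement has probability $O(N^{-p})$ for every $p$. We write $a\prec b$ or $a=O_\prec(b)$ if, for every $\epsilon>0$, $|a|\le N^\epsilon b$ with very high probability.

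\section{Main result}

We use the setting of \cite{CEJ}.

\begin{defn}\label{def:X}
An \emph{IID matrix} is an $N\times N$ matrix $X$ with independent complex entries such that
\[
\E X_{ab}=\E X_{ab}^2=0,\qquad \E|X_{ab}|^2=\frac1N,\qquad \E|\sqrt NX_{ab}|^p\le c_p\quad(p\in\mathbb N),
\]
with constants $c_p$ independent of $N,a,b$. The entries need not have the same law. If they are Gaussian, $X$ is a \emph{Ginibre matrix}.
\end{defn}

\begin{defn}\label{def:A}
A matrix $A\in\C^{N\times N}$ has a \emph{criticality at the origin} with parameter $\frC>1$ if $R:=A^{-1}$ exists and
\[
\|A\|,\|R\|\le\frC,\qquad \br{RR^*}=1,\qquad \br{R^2R^*}=0.
\]
Its \emph{shape parameter} $\alpha(A)$ is the smaller eigenvalue of the Hessian of $z\mapsto\br{|A-z|^{-2}}$ at $0$, divided by the larger one.
\end{defn}

Three further traces of $R$ will appear:
\[
I:=\br{(R^*R)^2},\qquad J:=\br{R^{*2}R^2},\qquad \kappa:=\br{R^*R^3}.
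\]
They satisfy $1\le I\le C$, $c\le J\le C$ and $|\kappa|\le C$. With $R_z:=(A-z)^{-1}$, the Neumann series gives
\begin{equation}\label{eq:RR}
\br{R_zR_{z'}^*}=1+\kappa z^2+Jz\bar z'+\bar\kappa\bar z'^2+O(|z|^3+|z'|^3)
\end{equation}
for small $z,z'$. So the Hessian has eigenvalues $2J\pm4|\kappa|$, and
\begin{equation}\label{eq:alpha}
\alpha(A)=\frac{J-2|\kappa|}{J+2|\kappa|}\in[-1+c,1].
\end{equation}
A leading eigenvector $\ee^{\ii\theta}\in\C\cong\mathbb R^2$ is characterized by $\ee^{2\ii\theta}\kappa\ge0$. The scaling parameters are\footnote{The factor $\ee^{-\ii\theta}$ rotates the leading eigenvector onto the real axis, as the rescaled density in \cite[Eq.~(2.10)]{CEJ} requires. It is printed as $\ee^{\ii\theta}$ in \cite[Eq.~(2.8)]{CEJ}. Numbering refers to the arXiv version.}
\[
\gamma(A):=2J^{1/2}I^{-1/4}\ee^{-\ii\theta},\qquad \ell:=N^{-1/4}I^{1/4}J^{-1/2},\qquad\text{so that}\quad N^{1/4}|\gamma(A)|=2/\ell .
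\]

Next we define the limit. Let $\chi\ge0$ and $\bz\in\C^k$. Let $T=Z+S$, where $S$ is a strictly upper triangular $k\times k$ matrix, and let $Y\in\C^{k\times k}$. Put
\begin{gather*}
Q(T):=T^*T+\chi(T^2+T^{*2}),\qquad \cK(T):=(T^*+\chi T)\otimes1+\chi\,1\otimes Z,\\
\Phi(Y):=\sum_{i,j}|Y_{ij}|^2\big(\chi z_i^2+z_i\bar z_j+\chi\bar z_j^2\big)-\frac12\Tr(YY^*)^2,\\
D(T):=\frac1{\pi^{k^2}}\int\ee^{\Phi(Y)}\det\begin{pmatrix}\cK(T)&1\otimes Y\\-1\otimes Y^*&\cK(T)^*\end{pmatrix}\dd Y,
\end{gather*}
and
\begin{equation}\label{eq:q}
q_{k,\chi}(\bz):=\frac{|\Delta(\bz)|^2}{(2\pi)^{k/2}\pi^{k(k+1)/2}}\int\ee^{-\frac12\Tr Q(T)^2}D(T)\,\dd S .
\end{equation}
The integral converges and is continuous in $\bz$, because $D(T)$ is a polynomial in $S,\bar S$ and $\Tr Q(T)=\|S\|_2^2+O(|\bz|^2)$. Finally, for $\alpha\in(-1,1]$ let
\begin{equation}\label{eq:p}
p_{k,\alpha}(\bw):=4^{-k}q_{k,\chi}(\bw/2),\qquad \chi=\frac{1-\alpha}{2(1+\alpha)}.
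\end{equation}

\subsection{Main result}
The $k$--point correlation function of random points $(\lambda_i)$ is the measure $p_k$ defined by $\int Fp_k=\E\sum F(\lambda_{i_1},\dots,\lambda_{i_k})$, the sum being over distinct indices.

\begin{thm}\label{thm:main}
Let $X$ be an IID matrix, and let $A=A^{(N)}$ have a criticality at the origin with a fixed parameter $\frC$. Suppose that $\alpha(A)\to\alpha_\infty$. Fix $k\in\mathbb N$, and let $p_k^{(N)}$ be the $k$--point correlation function of the eigenvalues of $N^{1/4}\gamma(A)(A+X)$. Then for every $F\in C_c(\C^k)$,
\[
\lim_{N\to\infty}\int_{\C^k}F(\bw)\big(p_k^{(N)}(\bw)-p_{k,\alpha_\infty}(\bw)\big)\,\dd\bw=0 .
\]
\end{thm}

\begin{rem}
The function $p_{k,\alpha}$ is symmetric, being a continuous limit of correlation functions. Since limits are unique, it agrees with the function of \cite{LZ,CEJ} in the cases treated there.
\end{rem}

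\begin{rem}
For $k=1$ we have $Q=|z|^2+2\chi\re z^2$ and
\[
q_{1,\chi}(z)=\frac1{\pi\sqrt{2\pi}}\int_0^\infty\big(|\bar z+2\chi z|^2+y\big)\,\ee^{-(y-Q)^2/2}\,\dd y .
\]
As $Q\to+\infty$ this is asymptotic to $\pi^{-1}(Q+|\bar z+2\chi z|^2)$. After the rescaling \eqref{eq:p}, it matches the quadratic density in \cite[Eq.~(2.10)]{CEJ}.
\end{rem}

Multiplying $A$ and $X$ by $\ee^{-\ii\theta}$ preserves Definitions \ref{def:X} and \ref{def:A} and turns $\kappa$ into $|\kappa|$. From now on we therefore assume that $\kappa\ge0$ and $N^{1/4}\gamma(A)=2/\ell$. By \eqref{eq:alpha}, $\kappa/J$ converges to the number $\chi$ that corresponds to $\alpha_\infty$ in \eqref{eq:p}. It suffices to prove convergence along a subsequence of any given subsequence, so we also assume that $I$ and $J$ converge.

\section{Universality for deformed Ginibre matrices}\label{sec:gin}

In this section $X$ is a Ginibre matrix and $\rho_k$ is the $k$--point correlation function of $A+X$.

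\begin{thm}\label{thm:gin}
The functions $\ell^{2k}\rho_k(\ell\bz)$ are bounded on compact sets, uniformly in large $N$, and converge pointwise to $q_{k,\chi}(\bz)$.
\end{thm}

For $V\in\C^{N\times k}$ of rank $k$, let $A_V$ be the compression of $A$ to the orthogonal complement of the range of $V$. Let $X'$ be an $(N-k)\times(N-k)$ matrix of independent centered complex Gaussians of variance $1/N$, and set
\[
\cD(V,\bz):=\E\prod_{j=1}^k\frac{|\det(A_V+X'-z_j)|^2}{|\det(A-z_j)|^2}.
\]
For a positive definite $k\times k$ matrix $P$ let
\[
\varphi(P):=\Tr(P^{-1}+\log P-1)\ge0,
\]
and put $\varphi=\infty$ if $P$ is singular. Theorem \ref{thm:gin} follows from two propositions, which are proved in Sections \ref{sec:formula} and \ref{sec:char}.

\begin{prop}[Integral formula]\label{prop:formula}
Suppose that no $z_j$ is an eigenvalue of $A$. Let $W$ be a uniformly distributed frame, and let $V$ solve $AV-V(Z+S)=W$. Then
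\[
\rho_k(\bz)=C_N|\Delta(\bz)|^2\int\E_W\Big[\ee^{-N\varphi(V^*V)}\cD(V,\bz)\Big]\dd S,\qquad C_N:=\frac1{\pi^{k(k+1)/2}}\prod_{j=1}^k\frac{N^N\ee^{-N}}{(N-j)!}.
\]
\end{prop}

\begin{prop}[Characteristic polynomials]\label{prop:char}
Uniformly in frames $U$ and in $\bz$ in a compact set,
\begin{equation}\label{eq:Dbound}
\cD(U,\ell\bz)\le C\big(1+\ell^{-1}\|U^*RU\|\big)^{2k^2}.
\end{equation}
If $T=Z+S$ is fixed and the frames $U=U^{(N)}$ satisfy
\begin{equation}\label{eq:Uhyp}
\frac{U^*RU}{\ell}=JT^*+\kappa T+o(1),\quad U^*R^2U=\kappa+o(1),\quad U^*RR^*U=I+o(1),\quad U^*R^*RU=J+o(1),
\end{equation}
then $\cD(U,\ell\bz)=J^{k^2}D(T)+o(1)$.
\end{prop}

We also use two standard facts about the columns $w_j$ of a uniform frame. Let $E$ be a deterministic $N\times N$ matrix with $\|E\|\le C$. Then
\begin{equation}\label{eq:conc}
\E\,w_i^*Ew_j=\delta_{ij}\br E,\qquad \E\big|w_i^*Ew_j-\delta_{ij}\br E\big|^p\le C_pN^{-p/2}.
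\end{equation}
If moreover $E=E^*$, $\br E=0$ and $\br{E^2}\to s^2$, then $\sqrt N\,W^*EW$ converges in law to $s\mathsf H$, where $\mathsf H$ is a Hermitian $k\times k$ matrix with density proportional to $\ee^{-\Tr\mathsf H^2/2}$. The bound in \eqref{eq:conc} is concentration on the sphere, together with polarization. For the convergence, write $W=\Gamma(\Gamma^*\Gamma)^{-1/2}$ with $\Gamma$ Gaussian, diagonalize $E$, and apply the central limit theorem.

\begin{proof}[Proof of Theorem \ref{thm:gin}]
Let $\bz$ lie in a compact set. Put $T=Z+S$, let $V$ solve
\begin{equation}\label{eq:syl}
AV-\ell VT=W,
\end{equation}
and write $P=V^*V$, $U=VP^{-1/2}$ and $\varphi=\varphi(P)$. By Proposition \ref{prop:formula} and Stirling's formula,
\begin{equation}\label{eq:resc}
\ell^{2k}\rho_k(\ell\bz)=(1+o(1))\frac{I^{k^2/2}J^{-k^2}|\Delta(\bz)|^2}{(2\pi)^{k/2}\pi^{k(k+1)/2}}\int\E_W\big[\ee^{-N\varphi}\cD(U,\ell\bz)\big]\dd S .
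\end{equation}

\emph{Step 1: Large $T$.} Since $1/x+\log x\ge|\log x|$ for $x>0$, both $\|P\|$ and $\|P^{-1}\|$ are at most $\ee^{1+\varphi}$. By \eqref{eq:syl},
\[
\|\ell T\|\le\|P^{-1}\|^{1/2}\big(\frC\|P\|^{1/2}+1\big)\le C_0\ee^{\varphi}.
\]
Hence $\ee^{-N\varphi}\le(C_0/\|\ell T\|)^N$. As $\cD\le N^C$ by \eqref{eq:Dbound}, the region $\|\ell T\|>2C_0$ contributes $O(2^{-N}N^C)$ to \eqref{eq:resc}.

\emph{Step 2: Domination.} Let $\|\ell T\|\le2C_0$. The linear map $V\mapsto W$ is block triangular with diagonal blocks $A-\ell z_j$, so it is bounded and has a bounded inverse. It follows that $\|P\|\le C$. It also follows that $\E P\ge c$, since the entries of $W$ are uncorrelated with variance $1/N$. By \eqref{eq:conc}, every moment of
\[
\xi:=1+\sqrt N\|P-\E P\|+\sqrt N\|V^*RV-\E V^*RV\|
\]
is bounded uniformly in $T$. Moreover $\E V^*RV=O(\ell\|T\|)$, because this expectation is Lipschitz in $\ell T$ near $0$, is bounded, and equals $\br{R^*R^2}=0$ when $\ell T=0$.

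Let $s_j$ be the $j$th column of $S$. The $j$th column of $V$ is $v_j=R_{\ell z_j}(w_j+\ell Vs_j)$, and $Vs_j$ is a linear function of $w_1,\dots,w_{j-1}$. So \eqref{eq:conc} and \eqref{eq:RR} give
\[
\E\|v_j\|^2=\br{R_{\ell z_j}R_{\ell z_j}^*}+\ell^2\,\E\|R_{\ell z_j}Vs_j\|^2\ge1-CN^{-1/2}+c\ell^2\|s_j\|^2 .
\]
Summing over $j$, we get $\sqrt N\Tr(\E P-1)\ge c\|T\|^2-C$. On the other hand $\varphi\ge c\|P-1\|^2$, since $\|P\|\le C$. Therefore
\[
\|T\|^2\le C\big(\xi+\sqrt{N\varphi}\big),\qquad \ell^{-1}\|U^*RU\|\le\ell^{-1}\|P^{-1}\|\,\|V^*RV\|\le C\ee^{\varphi}(\|T\|+\xi).
\]
Together with \eqref{eq:Dbound}, this yields for every $p$
\begin{equation}\label{eq:dom}
(1+\|T\|)^p\,\ee^{-N\varphi}\cD(U,\ell\bz)\le C_p\,\ee^{-(N-2k^2)\varphi}\big(\xi+\sqrt{N\varphi}\big)^{p+2k^2}\le C_p'\,\xi^{p+2k^2}.
\end{equation}
This proves the uniform bound in the theorem. It also gives uniform integrability in $W$ and an integrable majorant in $S$. It remains to find the limit in law of $\ee^{-N\varphi}\cD$ for fixed $T$.

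\emph{Step 3: The limit.} For fixed $T$ we have $V=\sum_{m\ge0}\ell^mR^{m+1}WT^m$. By \eqref{eq:conc}, for bounded deterministic $E$,
\[
V^*EV=W^*R^*ERW+\sum_{1\le m+n\le2}\ell^{m+n}\br{R^{*(m+1)}ER^{n+1}}\,T^{*m}T^n+O_\prec(N^{-3/4}).
\]
Take $E=1$. The terms with $m+n=1$ vanish by criticality, and $\sqrt N\ell^2J=\sqrt I$. Hence
\[
\sqrt N(P-1)=\sqrt N\,W^*(R^*R-1)W+\sqrt I\,Q(T)+o(1)
\]
in probability. The first term on the right is asymptotically distributed as $\sqrt{I-1}\,\mathsf H$, and $N\varphi=\frac N2\Tr(P-1)^2+o(1)$ in probability. In particular $P\to1$. Taking $E=R,\ R^2,\ RR^*,\ R^*R$ now shows that \eqref{eq:Uhyp} holds in probability. By Proposition \ref{prop:char} and \eqref{eq:dom},
\begin{align*}
\E_W\big[\ee^{-N\varphi}\cD(U,\ell\bz)\big]&=J^{k^2}D(T)\,\E\,\ee^{-\frac12\Tr(\sqrt IQ(T)+\sqrt{I-1}\,\mathsf H)^2}+o(1)\\
&=J^{k^2}I^{-k^2/2}D(T)\,\ee^{-\frac12\Tr Q(T)^2}+o(1).
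\end{align*}
The powers of $I$ and $J$ cancel those in \eqref{eq:resc}, and we obtain \eqref{eq:q}.
\end{proof}

\subsection{Integral formula}\label{sec:formula}
We recall two known identities \cite{EKS,Grela,LZ,MO}. Their short proofs are included in Appendix \ref{sec:app}. For $F:\C^k\to[0,\infty)$ and $T\in\C^{k\times k}$, let $F[T]$ be the sum of $F(\bz)$ over the $k!$ orderings $\bz$ of the eigenvalues of $T$.

\begin{lem}\label{lem:known}
{\rm(i)} Let $V$ be a uniform frame and let $\bz$ denote the eigenvalues of $T$. Then
\[
\int F\rho_k=\frac{N^{Nk}}{\pi^{k^2}}\prod_{j=1}^k\frac{(j-1)!}{(N-j)!}\;\E_V\int_{\C^{k\times k}}F[T]\,\ee^{-N\|AV-VT\|_2^2}\,\cD(V,\bz)\prod_{j=1}^k|\det(A-z_j)|^2\,\dd T .
\]
{\rm(ii)} Let $A'\in\C^{n\times n}$. Let $X'\in\C^{n\times n}$ and $Y\in\C^{k\times k}$ have independent centered complex Gaussian entries of variance $1/N$. Then, with $L'=A'\otimes1-1\otimes Z$,
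\[
\E\prod_{j=1}^k|\det(A'+X'-z_j)|^2=\E\det\begin{pmatrix}L'&-1\otimes Y\\1\otimes Y^*&L'^*\end{pmatrix}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
Consider pairs $(V,T)\in\C^{N\times k}\times\C^{k\times k}$, and put $W=AV-VT$. For almost every pair, $V$ and $W$ have rank $k$. The group $\mathrm{GL}_k(\C)$ acts by $(V,T)\mapsto(Vg,g^{-1}Tg)$, which sends $W$ to $Wg$. The action preserves the measure and the function
\[
\dd\nu:=\frac{\dd V\dd T}{(\det V^*V)^N},\qquad h:=F[T]\,\ee^{-N\Tr(V^*V)^{-1}W^*W}\,\cD(V,\bz)\prod_j|\det(A-z_j)|^2 .
\]
Let $\omega(P):=\pi^{-Nk}(\det P)^N\ee^{-\Tr P}$. The integral $a:=\int\omega(g^*Pg)\,\dd g$ against Haar measure is finite, positive, and independent of $P>0$. Using the invariance of $h$ and $\nu$, and then the invariance of $\dd g$ under inversion, we get
\begin{align*}
a\int h\,\omega(V^*V)\,\dd\nu&=\iint h\,\omega(V^*V)\,\omega(g^*W^*Wg)\,\dd\nu\,\dd g\\
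&=\iint h\,\omega\big((g^{-1})^*V^*Vg^{-1}\big)\,\omega(W^*W)\,\dd\nu\,\dd g=a\int h\,\omega(W^*W)\,\dd\nu .
\end{align*}
We now identify the two sides, after dividing by $a$.

The left side is the average of $\int h\,\dd T$ over a standard Gaussian $V$. This function of $V$ depends only on the range of $V$, so we may take $V$ to be a uniform frame. The result is the expectation in Lemma \ref{lem:known}(i).

On the right side we change variables from $V$ to $W$ at fixed $T$, with $\dd W=\prod_j|\det(A-z_j)|^2\dd V$. This gives the average over a standard Gaussian $W$ of
\[
\int F[T]\Big(\frac{\det W^*W}{\det V^*V}\Big)^N\ee^{-N\Tr(V^*V)^{-1}W^*W}\,\cD(V,\bz)\,\dd T .
\]
This depends only on the range of $W$, so we may take $W$ to be a uniform frame. The right side is then
\[
\ee^{-Nk}\int F[T]\,\Psi(T)\,\dd T,\qquad \Psi(T):=\E_W\big[\ee^{-N\varphi(V^*V)}\cD(V,\bz)\big].
\]
The function $\Psi$ is invariant under unitary conjugation. The classical Jacobian of the Schur decomposition (see e.g.\ \cite{Mehta}) gives
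\[
\int F[T]\,\Psi(T)\,\dd T=\frac{\pi^{k(k-1)/2}}{\prod_{j=1}^k(j-1)!}\iint F(\bz)\,|\Delta(\bz)|^2\,\Psi(Z+S)\,\dd S\,\dd\bz .
\]
Inserting this in Lemma \ref{lem:known}(i) proves the proposition.
\end{proof}

\subsection{Products of characteristic polynomials}\label{sec:char}

\begin{proof}[Proof of Proposition \ref{prop:char}]
Put $\mu:=(NI)^{-1/4}$, $L:=A\otimes1-\ell\,1\otimes Z$ and $\bU:=\diag(U\otimes1,U\otimes1)$. Writing $Y$ for $1\otimes Y$, let
\[
\cM:=\begin{pmatrix}L&-\mu Y\\\mu Y^*&L^*\end{pmatrix},\qquad \cW(Y):=\ee^{-N\mu^2\|Y\|_2^2}\,\frac{\det\cM}{|\det L|^2},
\]
where $\|Y\|_2$ is the norm of the $k\times k$ matrix. Let $\cM_0$ be $\cM$ with $Z=0$. Since $A\otimes1$ commutes with $Y$ and $Y^*$,
\begin{equation}\label{eq:M0}
\cM_0^*\cM_0=\diag\big(A^*A\otimes1+\mu^2YY^*,\ AA^*\otimes1+\mu^2Y^*Y\big).
\end{equation}
Hence $\|\cM_0^{-1}\|\le\frC$ and $\|\cM^{-1}\|\le2\frC$ for all $Y$.

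Apply Lemma \ref{lem:known}(ii) to $A_U$ and rescale $Y$ by $\mu$. The block matrix that appears is the compression of $\cM$ to the complement of the range of $\bU$. By Jacobi's identity for complementary minors, its determinant is $\det\cM\cdot\det(\bU^*\cM^{-1}\bU)$; a similar step is used in \cite{MO}. As $N\mu^2(J\ell)^2=J$, we obtain
\begin{equation}\label{eq:Dint}
\cD(U,\ell\bz)=\Big(\frac J\pi\Big)^{k^2}\int\cW(Y)\det\Big(\frac{\bU^*\cM^{-1}\bU}{J\ell}\Big)\dd Y .
\end{equation}

\emph{The determinant.} The resolvent identity gives, for all $Y$,
\[
\cM^{-1}=\begin{pmatrix}R\otimes1+\ell R^2\otimes Z&\mu RR^*\otimes Y\\-\mu R^*R\otimes Y^*&R^*\otimes1+\ell R^{*2}\otimes Z^*\end{pmatrix}+O\big(N^{-1/2}(1+\|Y\|^2)\big).
\]
So the determinant in \eqref{eq:Dint} is bounded by $C(1+\ell^{-1}\|U^*RU\|+\|Y\|^2)^{2k^2}$. Under \eqref{eq:Uhyp}, for fixed $Y$,
\[
\frac{\bU^*\cM^{-1}\bU}{J\ell}=\begin{pmatrix}\cK(T)&\sqrt{I/J}\;1\otimes Y\\-\sqrt{J/I}\;1\otimes Y^*&\cK(T)^*\end{pmatrix}+o(1),
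\]
and the two square roots cancel in the determinant. Both assertions will therefore follow once we show that
\begin{equation}\label{eq:W}
|\cW(Y)|\le C\ee^{-c\|Y\|^2}\qquad\text{and}\qquad\cW(Y)\to\ee^{\Phi(Y)}.
\end{equation}

\emph{The weight.} Fix a small $\delta>0$ and first let $\mu\|Y\|_2\le\delta$. By the Schur complement formula,
\[
\frac{\det\cM}{|\det L|^2}=\det(1+\Theta),\qquad\Theta:=\mu^2L^{-1}Y(L^*)^{-1}Y^*.
\]
We have
\[
\Tr\Theta=N\mu^2\sum_{i,j}|Y_{ij}|^2\br{R_{\ell z_i}R_{\ell z_j}^*},\qquad\Tr\Theta^2=\Tr(YY^*)^2+O(\ell\|Y\|^4).
\]
Expanding $\Tr\log(1+\Theta)$, and using \eqref{eq:RR} and $N\mu^2\ell^2J=1$, we find
\[
\log\cW(Y)=\Phi(Y)+o(1)(1+\|Y\|^4)+O(\mu^2\|Y\|^6).
\]
This gives the limit in \eqref{eq:W}. It also gives the bound in this region, because $\mu^2\|Y\|^6\le\delta^2\|Y\|^4$ and $\re\Phi\le C-c\|Y\|^4$.

Now let $\mu\|Y\|_2>\delta$, and let $y_i$ be the eigenvalues of $\mu^2YY^*$. Setting $Z=0$ changes $|\det\cM|$ and $|\det L|$ by factors $\exp(O(N\ell))$. By \eqref{eq:M0}, and since $\det(1+yRR^*)\le(1+y\br{RR^*})^N=(1+y)^N$,
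\[
|\cW(Y)|\le\ee^{CN^{3/4}}\prod_{i=1}^k\big[\ee^{-y_i}(1+y_i)\big]^N\le\ee^{-cN\mu^2\|Y\|_2^2}.
\]
In the last step we used $\sum_iy_i>\delta^2$. This proves \eqref{eq:W}.
\end{proof}

\section{Lower bounds on the smallest singular value}\label{sec:sv}

Let $\sigma_1(z)\le\dots\le\sigma_N(z)$ be the singular values of $A+X-z$, and fix $K\ge1$.

\begin{lem}\label{lem:wegner}
If $X$ is a Ginibre matrix, $|z|\le K\ell$ and $0<s\le N^{-3/4}$, then
\[
\P\big(\sigma_1(z)\le s\big)\le CN^{3/2}s^2\log N .
\]
\end{lem}

\begin{proof}
Let $\zeta_i$ be the eigenvalues of $R_zX$. The law of $X$ is invariant under multiplication by a phase. Averaging over this phase gives
\[
\psi(t):=\E\log\big|\det(1+\sqrt tR_zX)\big|^2=\E\sum_i\log_+(t|\zeta_i|^2).
\]
So $\psi$ is nonnegative and convex in $\log t$.

Let $t_0=1+N^{-1/2}$. By \eqref{eq:RR}, $t_0\br{R_zR_z^*}\le b:=1+CN^{-1/2}$. Jensen's inequality and Lemma \ref{lem:known}(ii) with $k=1$ give
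\[
\ee^{\psi(t_0)}\le N\int_0^\infty\ee^{-Ny}\det(1+t_0yR_zR_z^*)\,\dd y\le N\int_0^\infty\big[\ee^{-y}(1+by)\big]^N\dd y\le CN .
\]
Here we used $\ee^{-y}(1+by)\le b\,\ee^{1/b-1}\le1+C/N$ on $N-1$ of the factors. For $\tau:=Ns^2\le N^{-1/2}$, convexity now implies
\begin{equation}\label{eq:slope}
\psi(1+\tau)-\psi(1)\le\frac{\log(1+\tau)}{\log t_0}\,\psi(t_0)\le CN^{3/2}s^2\log N .
\end{equation}

For a lower bound, realize $\sqrt{1+\tau}X$ as $X+\sqrt\tau\widetilde X$, with an independent Ginibre matrix $\widetilde X$. By the singular value decomposition of $A+X-z$ and the unitary invariance of $\widetilde X$,
\[
\psi(1+\tau)-\psi(1)=\E\log\big|\det\big(1+\sqrt\tau\diag(\sigma_i)^{-1}\widetilde X\big)\big|^2 .
\]
The determinant is affine in each entry of $\widetilde X$. For a standard complex Gaussian $g$ and $a,a'\in\C$ we have $\E\log|a+a'g|=\E\log\max(|a|,|a'g|)\ge\log|a|$. So the expectation can only decrease when all entries other than $\widetilde X_{11}$ are set to zero, one at a time. Thus
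\[
\psi(1+\tau)-\psi(1)\ge\E\log_+\frac{s^2|g|^2}{\sigma_1^2}\ge c\,\P(\sigma_1\le s).
\]
Comparing this with \eqref{eq:slope} finishes the proof.
\end{proof}

The second bound is much cruder, but it holds for general $X$ and with very high probability. The last step of its proof is Odlyzko's argument \cite{Odl}.

\begin{lem}\label{lem:crude}
If $X$ is an IID matrix, then $\max_{|z|=\ell}\sigma_1(z)\ge\ee^{-(\log N)^6}$ with very high probability.
\end{lem}

\begin{proof}
Put $B=A+X$, $m=\lceil(\log N)^2\rceil$ and $\varepsilon=N^{-7m^2}$. Let $f_a(z)$ be the $a$th column of the adjugate of $B-z$. It is a vector--valued polynomial of degree less than $N$, it does not depend on the $a$th row of $B$, and
\begin{equation}\label{eq:adj}
(B-z)f_a(z)=\det(B-z)\,e_a .
\end{equation}
Let $d>0$ and $\beta_a$ be the maxima of $|\det(B-z)|$ and $\|f_a(z)\|$ on the circle $|z|=\ell$. At a point where $d$ is attained, $\sigma_1^{-1}\le\sqrt N\max_a\beta_a/d$. Since $\|B\|\le N$ with very high probability, it suffices to show for each $a$ that the event
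\[
\mathcal E:=\{d<\varepsilon\beta_a,\ \|B\|\le N\}
\]
has probability at most $\ee^{-cm}$.

Condition on all rows but the $a$th; we may assume $\beta_a>0$. By Bernstein's inequality for polynomials, $\|f_a\|\ge\beta_a/2$ on an arc of length $\ell/N$. Choose $z_1,\dots,z_m$ on this arc at mutual distances at least $N^{-2}$. Let $V$ be the $N\times m$ matrix with columns $v_j=f_a(z_j)/\|f_a(z_j)\|$. These objects are fixed by the conditioning. On $\mathcal E$, \eqref{eq:adj} gives
\begin{equation}\label{eq:appev}
\|(B-z_j)v_j\|\le2\varepsilon,\qquad j=1,\dots,m.
\end{equation}

These approximate eigenvectors are quantitatively independent. Indeed, let $x\in\C^m$ with $\max_i|x_i|=|x_j|=1$, and apply $\prod_{i\ne j}(B-z_i)$ to $Vx$. By \eqref{eq:appev},
\[
(2N)^m\|Vx\|\ge N^{-2m}-2m^2(2N)^m\varepsilon .
\]
Hence, if $\mathcal E$ can occur at all under the conditioning, every singular value of $V$ is at least $N^{-4m}$. By the Cauchy--Binet formula, there is then a set $\mathcal S$ of $m$ rows with $|\det V_{\mathcal S}|\ge N^{-5m^2}$, and so $\|V_{\mathcal S}^{-1}\|\le N^{6m^2}$.

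Condition further on the entries $X_{ab}$ with $b\notin\mathcal S$. The $a$th coordinates of \eqref{eq:appev} confine each of the $m$ independent entries $X_{ab}$, $b\in\mathcal S$, to a fixed disc of radius $2m\varepsilon N^{6m^2}\le1/N$. Each of these constraints has probability at most $1-c$, by the Paley--Zygmund inequality applied to the difference of two independent copies of $\sqrt NX_{ab}$. Thus $\P(\mathcal E)\le(1-c)^m$.
\end{proof}

\section{Comparison of the $\log$--determinants}\label{sec:comp}

Let $X$ be an IID matrix and let $\lambda_i$ be the eigenvalues of $A+X$. Put $\cN(f):=\sum_if(\lambda_i/\ell)$, and write $\E^{\Gin}$ for the expectation when $X$ is Ginibre. The goal of this section is the following.

\begin{prop}\label{prop:comp}
For fixed $f_1,\dots,f_k\in C_c^\infty(\C)$,
\[
\E\prod_{j=1}^k\cN(f_j)-\E^{\Gin}\prod_{j=1}^k\cN(f_j)=O_\prec(N^{-1/40}).
\]
\end{prop}

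Throughout, $z=\ell w$ with $w$ in a fixed disc. Define
\[
u_\eta(w):=\sum_i\log\big(\sigma_i(z)^2+\eta^2\big)-\log|\det(A-z)|^2,\qquad n_\eta(w):=\sum_i\frac{\eta^2}{\sigma_i(z)^2+\eta^2},
\]
and
\[
G:=\begin{pmatrix}-\ii\eta&A+X-z\\(A+X-z)^*&-\ii\eta\end{pmatrix}^{-1},\qquad M:=\begin{pmatrix}-\ii v&A-z\\(A-z)^*&-\ii v\end{pmatrix}^{-1},
\]
where $v>\eta$ is the unique solution of
\begin{equation}\label{eq:v}
1-\eta/v=\br{(|A-z|^2+v^2)^{-1}}.
\end{equation}
Then $\br M=\ii(v-\eta)$, and $M$ is the solution of the matrix Dyson equation. Note also that $n_\eta=N\eta\im\br G$ and $\partial_\eta u_\eta=2N\im\br G$. We need the following special case of the averaged and isotropic local laws.

\begin{thm}[{\cite[Theorem 3.3]{CCEJ}}]\label{thm:ll}
Let $X$ and $A$ be as in Definitions \ref{def:X} and \ref{def:A}. Uniformly in $|z|\le CN^{-1/4}$ and $N^{-4/5}\le\eta\le N$,
\[
|\br{G-M}|\prec\frac1{N\eta},\qquad\max_{a,b}|G_{ab}-M_{ab}|\prec\sqrt{\frac{\im\br M}{N\eta}}+\frac1{N\eta}.
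\]
\end{thm}

These bounds hold simultaneously for all such $z$ and $\eta$, by a union bound over a polynomially fine grid. They are uniform over matrices $X$ with the same constants $c_p$. In particular they apply when some entries of $X$ are replaced by Gaussians.

When taking expectations we may ignore the complement of an event of very high probability. This is because $\|G\|\le1/\eta$, $n_\eta\le N$, $|\cN(f)|\le CN$ and $|u_\eta|\le CN\log(N+\|X\|_2)$ for $\eta$ in the above range.

\subsection{The regularized determinant}

\begin{lem}\label{lem:apriori}
Simultaneously for bounded $w$ and $N^{-4/5}\le\eta\le N^{-3/4}$,
\[
n_\eta\prec1,\qquad u_\eta\prec1,\qquad\max_{a,b}\bigg|G_{ab}-\begin{pmatrix}0&R^*\\R&0\end{pmatrix}_{ab}\bigg|\prec N^{-1/5}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:RR}, the right side of \eqref{eq:v} is at most $1+CN^{-1/2}-c\min(v^2,1)$. So $v\le CN^{-1/4}$ when $\eta\le N^{-3/4}$. The first and third bounds now follow from Theorem \ref{thm:ll}.

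For the second bound, let
\[
\Lambda(\eta):=\log\det\big(1+v^2|A-z|^{-2}\big)-N(v-\eta)^2 .
\]
By \eqref{eq:v} this expression is stationary in $v$, so $\Lambda'(\eta)=2N\im\br M$. At $\eta=N$, both $u_\eta$ and $\Lambda$ equal $N\log N^2-\log|\det(A-z)|^2+O_\prec(1/N)$. Integrating the averaged law from $\eta$ to $N$ gives $u_\eta-\Lambda(\eta)\prec1$. Finally, for $\eta\le N^{-3/4}$, expanding the logarithm and using \eqref{eq:RR} gives $|\Lambda|\le CN(N^{-1/2}v^2+v^4+v\eta)\le C$.
\end{proof}

\begin{lem}\label{lem:swap}
Uniformly for bounded $w_1,\dots,w_k$ and $N^{-4/5}\le\eta\le N^{-3/4}$,
\[
\E\prod_{j=1}^ku_\eta(w_j)-\E^{\Gin}\prod_{j=1}^ku_\eta(w_j)=O_\prec(N^{-1/10}).
\]
\end{lem}

\begin{proof}
Replace the entries of $X$ by Gaussians one at a time. Consider the step at position $(a,b)$, and let $x$ be the entry there, before or after the replacement. A superscript $\circ$ means that $x$ is set to zero. Let $\sg$ be the $2\times2$ submatrix of $G$ on the indices $a$ and $N+b$, and let $\sx=\left(\begin{smallmatrix}0&x\\\bar x&0\end{smallmatrix}\right)$. The formulas for a rank two perturbation read
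\[
\sg^\circ=(1-\sg\sx)^{-1}\sg,\qquad u_\eta=u_\eta^\circ+\log|\det(1+\sg^\circ\sx)| .
\]
By Lemma \ref{lem:apriori} and $x\prec N^{-1/2}$, we have $\|\sg^\circ\|\prec|R_{ba}|+N^{-1/5}$ and $u_\eta^\circ\prec1$. Taylor expansion therefore gives
\[
\prod_ju_\eta(w_j)=\Pi(x,\bar x)+O_\prec\big(N^{-3/2}(|R_{ba}|+N^{-1/5})^3\big),
\]
where $\Pi$ is a polynomial of degree two whose coefficients depend only on the other entries. The replacement does not change $\E\Pi$, since the first two moments of $x$ match. As $\sum_{a,b}|R_{ba}|^3\le\frC N$, the errors add up to $O_\prec(N^{-1/2}+N^{-1/10})$.
\end{proof}

\subsection{Removing the regularization}
From now on $\eta:=N^{-4/5}$ and $r:=u_\eta-u_0\ge0$. The norms $L^1$ and $L^2$ refer to the disc $|w|\le K$, where $K\ge1$ is fixed.

\begin{lem}\label{lem:remove}
We have $\|u_0\|_{L^2}\prec1$ and $\|r\|_{L^1}\prec\|n_\eta\|_{L^2}$, and $\E\|n_\eta\|_{L^2}\prec N^{-1/40}$.
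\end{lem}

\begin{proof}
We start with the last bound. Let $s=N^{-31/40}$. If $\sigma_1>s$, then $n_\eta\le2(\eta/s)^2n_s=2N^{-1/20}n_s$. In the Ginibre case the event $\sigma_1\le s$ has probability $O_\prec(N^{-1/20})$, by Lemma \ref{lem:wegner}. Since $n_\eta\le n_s\prec1$, we get $\E^{\Gin}n_\eta\prec N^{-1/20}$. Next, $y\le\log(1+3y)\le3y$ on $[0,1]$ implies
\[
n_\eta\le u_{2\eta}-u_\eta\le3n_\eta .
\]
So Lemma \ref{lem:swap} with $k=1$ gives $\E n_\eta\prec N^{-1/20}$ for general $X$. Using $n_\eta\prec1$ once more, $\E\|n_\eta\|_{L^2}^2\prec N^{-1/20}$.

For the other two bounds, we apply $\log(1+y)\le\frac y{1+y}(1+\log(1+y))$ with $y=\eta^2/\sigma_i^2$ and sum over $i$:
\begin{equation}\label{eq:r}
r\le n_\eta\big(1+\log(1+\eta^2/\sigma_1^2)\big)\le n_\eta(1+r).
\end{equation}
Fix $\epsilon>0$ and put $a=N^\epsilon$. By Lemmas \ref{lem:crude} and \ref{lem:apriori} and the first inequality in \eqref{eq:r}, the following holds with very high probability: $u_0\le u_\eta\le a$ on $|w|\le2K$, and $u_0(w_0)\ge-a$ at some point with $|w_0|=1$.

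Up to a harmonic function, $u_0$ is the logarithm of the squared modulus of a polynomial. The Poisson--Jensen formula in the disc $|w|\le2K$ thus gives
\[
a-u_0(w)=\int\mathcal G(w,y)\,\dd m(y)
\]
with a positive measure $m$. Here $\mathcal G$ is the Green function for $|y|<2K$ and the Poisson kernel for $|y|=2K$. We have $\|\mathcal G(\cdot,y)\|_{L^2}\le C\mathcal G(w_0,y)$ for all $y$. For $|y|\ge3K/2$ this is Harnack's inequality, and otherwise the left side is bounded while $\mathcal G(w_0,y)\ge c$. By Minkowski's inequality,
\[
\|a-u_0\|_{L^2}\le C\big(a-u_0(w_0)\big)\le2Ca .
\]
Hence $\|u_0\|_{L^2}\prec1$ and $\|r\|_{L^2}\prec1$. Finally, \eqref{eq:r} gives $\|r\|_{L^1}\le\|n_\eta\|_{L^2}\|1+r\|_{L^2}\prec\|n_\eta\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Choose $K$ so that every $f_j$ is supported in $|w|<K$. Since $A$ has no eigenvalues near the origin, Girko's formula reads $\cN(f_j)=\frac1{4\pi}\int u_0\,\Delta f_j$. Define $\cN_\eta(f_j):=\frac1{4\pi}\int u_\eta\,\Delta f_j$. By Lemmas \ref{lem:apriori} and \ref{lem:remove}, both quantities are $O_\prec(1)$, and their difference is $O_\prec(\|n_\eta\|_{L^2})$. Therefore
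\[
\E\prod_j\cN(f_j)=\frac1{(4\pi)^k}\int\prod_j\Delta f_j(w_j)\;\E\prod_ju_\eta(w_j)\,\dd\bw+O_\prec(N^{-1/40}).
\]
The same holds for $\E^{\Gin}$, and Lemma \ref{lem:swap} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $q_k^{(N)}$ be the $k$--point correlation function of the points $\lambda_i/\ell$. First let $F(\bz)=\prod_jf_j(z_j)$ with $f_j\in C_c^\infty(\C)$. By inclusion--exclusion, $\int Fq_k^{(N)}$ is an $N$--independent linear combination of the expectations
\[
\E\prod_{\mathcal B\in\mathcal P}\cN\Big(\prod_{j\in\mathcal B}f_j\Big),
\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$. By Proposition \ref{prop:comp}, it differs by $o(1)$ from its value for a Ginibre matrix. By Theorem \ref{thm:gin} and dominated convergence, that value tends to $\int Fq_{k,\chi}$.

In particular, the positive measures $q_k^{(N)}$ have bounded mass on compact sets. Any $F\in C_c(\C^k)$ is a uniform limit of linear combinations of such products, with supports in a fixed compact set. So $\int Fq_k^{(N)}\to\int Fq_{k,\chi}$ for all $F\in C_c(\C^k)$. The eigenvalues of $N^{1/4}\gamma(A)(A+X)$ are $2\lambda_i/\ell$, and the theorem follows from \eqref{eq:p}.\qed

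\appendix

\section{Proof of Lemma \ref{lem:known}}\label{sec:app}

(i) Almost surely $B=A+X$ has simple spectrum, so its invariant $k$--planes correspond to the $k$--subsets of its eigenvalues. Let $V$ be a frame spanning such a plane, and complete it to a unitary matrix $(V,V_\perp)$. In this basis
\[
B=\begin{pmatrix}T&B''\\0&B'\end{pmatrix}.
\]
We use the plane and the blocks $T,B',B''$ as coordinates for $B$. Moving the plane to the range of $V+V_\perp\Xi$ changes the lower left block by $\Xi T-B'\Xi$, to first order in $\Xi$. The real Jacobian is therefore $\prod_j|\det(B'-z_j)|^2$. In the metric $\|\Xi\|_2$, the Grassmannian has volume $\pi^{k(N-k)}\prod_{j=1}^k(j-1)!/(N-j)!$.

The density of $B$ is $(N/\pi)^{N^2}\ee^{-N\|B-A\|_2^2}$. The first $k$ columns contribute $(N/\pi)^{Nk}\ee^{-N\|AV-VT\|_2^2}$. The block $B''$ integrates to one, and $B'$ is weighted by the density of $A_V+X'$. The area formula now gives the claim.

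(ii) Introduce Grassmann vectors $\psi_j,\bar\psi_j,\phi_j,\bar\phi_j$ of length $n$, for $j=1,\dots,k$. The product of determinants is the Berezin integral of
\[
\exp\sum_j\Big(\bar\psi_j(A'+X'-z_j)\psi_j+\bar\phi_j(A'+X'-z_j)^*\phi_j\Big).
\]
The two Gaussian averages agree:
\begin{align*}
\E_{X'}\exp\sum_j\big(\bar\psi_jX'\psi_j+\bar\phi_jX'^*\phi_j\big)&=\exp\Big(-\frac1N\sum_{i,j}(\bar\psi_i\phi_j)(\bar\phi_j\psi_i)\Big)\\
&=\E_Y\exp\sum_{i,j}\big(-Y_{ij}\bar\psi_i\phi_j+\bar Y_{ij}\bar\phi_j\psi_i\big).
\end{align*}
Integrating out the Grassmann variables at fixed $Y$ gives the stated determinant.\qed

\end{document}
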